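\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\psum}{\parallel}

\title{Noncommutative homomesy for products of two chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Einstein and Propp proved that the product of the labels in a file of
$[a]\times[b]$ is homomesic under birational promotion and rowmotion.
We show that this remains true, modulo commutators, when the labels do not
commute. For promotion the labels may lie in any semiring; for rowmotion they
may lie in any ring or skew semifield, for instance a lattice-ordered group.
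The main tool is a subtraction-free comparison between rowmotion on a rectangle
and rowmotion on the rectangle with one fiber deleted. It yields periodicity
and reciprocity over all skew semifields, and so settles the semiring
conjecture of Grinberg and Roby for division semirings. The commutators cannot
be avoided: for an outermost file the exact constraint on an orbit is the
defining relation of a surface of genus $((a-1)(b-1)+1-\gcd(a,b))/2$.
We also extend the homomesy to Coxeter-motion on all minuscule posets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rowmotion $\rho$ and promotion $\pi$ began as permutations of the order ideals
of a poset \cite{CF95,SW12}. Einstein and Propp \cite{EP21} lifted them to
piecewise-linear and birational maps. Their main theorem concerns the poset
$P=[a]\times[b]$ and its \emph{files}
\[
S_\ell=\{(i,j)\in P:\ j-i+a=\ell\}\qquad(1\le \ell\le n-1,\ \ n=a+b).
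\]
It says that if the elements of $P$ are labeled by positive real numbers, then
the product of the labels in $S_\ell$, taken over $n$ consecutive iterates of
$\pi$ or $\rho$, does not depend on the initial labeling. This is an instance
of the homomesy phenomenon of Propp and Roby \cite{PR15}. Musiker and Roby
\cite{MR19} gave another proof, Okada \cite{Oka21} extended the theorem to all
minuscule posets, and Defant, Hopkins, Poznanovi\'c and Propp \cite{DHPP23}
found a general method for producing such results. In all of this work the
labels commute.

The maps themselves make sense without commutativity \cite{JR20,GR23}. Let $\K$
be a semiring with group of units $G$, and write $\bar u$ for $u^{-1}$. We label
$P$ by elements of $G$, with fixed labels $\alpha$ and $\omega$ on an adjoined
minimum and maximum, and we call such a labeling an \emph{array}. In general
$\rho$ and $\pi$ are partial maps on arrays, since certain sums must be
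inverted. They are defined everywhere when $\K$ is a \emph{skew semifield},
meaning that $G=\K\setminus\{0\}$ and $G$ is closed under addition. We write
$u\equiv v$ when $u$ and $v$ have the same image in $G/[G,G]$, and $|f|_\ell$
for the product, in any order, of the labels of $f$ in $S_\ell$.

\begin{theo}\label{thm:main}
Let $P=[a]\times[b]$, let $n=a+b$, let $1\le\ell\le n-1$, and let $f$ be an
array over a semiring $\K$.
\begin{enumerate}
\item[(a)] If $\pi^{n-1}f$ is defined, then
\[
\prod_{k=0}^{n-1}|\pi^kf|_\ell\ \equiv\
\alpha^{\min(b\ell,\,a(n-\ell))}\ \omega^{\min(a\ell,\,b(n-\ell))}.
\]
\item[(b)] The same holds with $\rho$ in place of $\pi$ if $\K$ is a skew
semifield, or if $\K$ is a ring and $\rho^nf$ is defined.
\end{enumerate}
\end{theo}

For $\K=\R_{\ge0}$ this is the theorem of Einstein and Propp, and for the
max-plus semifield it is their piecewise-linear theorem. The general case is
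not obtained by applying theirs to $G/[G,G]$, because addition does not descend
to that quotient. For example, when the labels are square matrices over a
field, Theorem~\ref{thm:main} says that the product of the determinants in a
file is homomesic, although the determinants of $f$ do not determine those of
$\pi f$.

Part (b) requires periodicity. Grinberg and Roby proved periodicity over fields
\cite{GR15} and then over arbitrary rings \cite{GR23}. Their argument uses
subtraction. They conjectured that the result holds over semirings
\cite{GR23b}, and their recent survey \cite[\S5]{GR26} lists the question as
unresolved. We prove it for skew semifields. Put
\[
\Theta(u)=\alpha\bar\omega\,u\,\bar\alpha\omega\qquad(u\in G),
\]
and let $\Theta$ act on arrays label by label.

\begin{theo}\label{thm:period}
Let $\K$ be a skew semifield and $f$ an array on $P=[a]\times[b]$. Then
\begin{equation}\label{eq:recip}
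(\rho^{\,i+j-1}f)(i,j)=\alpha\ \overline{f(a+1-i,\,b+1-j)}\ \omega
\qquad\text{for all }(i,j)\in P,
\end{equation}
and $\rho^nf=\pi^nf=\Theta f$.
\end{theo}

Every division semiring is either a division ring or a skew semifield. (If
$u+v=0$ with $u\ne0$, then $1+\bar uv=0$, so additive inverses exist.) Together
with \cite{GR23}, Theorem~\ref{thm:period} therefore covers all division
semirings. We do not settle the conjecture for arbitrary semirings; the end of
Section~\ref{sec:trunc} says what our proof gives there.

Our third result shows that the congruence in Theorem~\ref{thm:main} cannot be
replaced by an equality, however the factors are ordered or conjugated. For the
file $S_1=\{(a,1)\}$ it determines exactly how many commutators are needed.

\begin{theo}\label{thm:genus}
Let $\K$ be a skew semifield, let $\alpha=\omega=1$, let $T$ be $\pi$ or
$\rho$, and put
\[
g=\tfrac12\bigl((a-1)(b-1)+1-\gcd(a,b)\bigr).
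\]
For $c_1,\dots,c_n\in G$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is an array $f$ on $[a]\times[b]$ such that $(T^{k-1}f)(a,1)$
is conjugate to $c_k$ for $1\le k\le n$.
\item[(ii)] There are conjugates $c_k'$ of the $c_k$ such that
$c_1'\cdots c_n'$ is a product of $g$ commutators.
\end{enumerate}
\end{theo}

There are three ingredients. The first is a noncommutative version of the
quotient sequence of \cite{EP21}. Its entries are alternating products along
the zigzags between adjacent files, and promotion rotates them exactly, up to
one application of $\Theta$. Joseph and Roby \cite{JR21} found a similar
rotation for the Stanley--Thomas word under noncommutative antichain rowmotion.
The second ingredient, where most of the work lies, is
Proposition~\ref{prop:trunc}. It identifies part of a rowmotion orbit on
$[a]\times[b]$ with part of an orbit on $[a-1]\times[b]$. The third is the
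recombination of \cite{EP21}, which needs no commutativity.

Section~\ref{sec:background} gives the definitions.
Section~\ref{sec:files} treats the quotient sequence and proves
Theorem~\ref{thm:main}(a). Section~\ref{sec:trunc} proves
Theorem~\ref{thm:period} for rowmotion, and Section~\ref{sec:recombine} uses
recombination to finish Theorems~\ref{thm:main} and~\ref{thm:period}.
Section~\ref{sec:comm} proves Theorem~\ref{thm:genus}. In
Section~\ref{sec:other} we treat opposite pairs of elements and give
noncommutative versions of Okada's theorems on minuscule posets.

Several ideas used here have earlier sources. For commuting labels, shifts like
the one in Proposition~\ref{prop:trunc} appear in the lattice-path formula of
\cite{MR19} and in the chain shifting of Johnson and Liu \cite{JL22}. The
identities by which we prove it were suggested by the Darboux--B\"acklund
transformations of the non-Abelian Hirota--Miwa equation and their connection
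with the tetrahedron equation \cite{Nim06,DK20}. Building a surface out of
zigzags, as we do in Section~\ref{sec:comm}, is a familiar device in the theory
of dimers \cite{GK13}. None of these results is used in the proofs.

\section{Background}\label{sec:background}

\subsection{Semirings and homomesy}

A \emph{semiring} $\K$ satisfies the axioms of an associative ring with $1$,
except that additive inverses need not exist; $0$ is required to be absorbing.
Examples of skew semifields are $\R_{\ge0}$ and the nonnegative elements of any
ordered skew field. Any lattice-ordered group, with a zero adjoined and with
$u+v=u\vee v$, is another. The additive group $\R$ gives the max-plus
semifield, while the increasing homeomorphisms of $\R$, under composition and
pointwise maximum, give a noncommutative example.

For $\lambda,\mu\in G$ we have
\begin{equation}\label{eq:basic}
\bar\lambda(\lambda+\mu)=(\bar\lambda+\bar\mu)\mu,
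\qquad
\lambda(\bar\lambda+\bar\mu)=(\lambda+\mu)\bar\mu,
\end{equation}
as one sees by expanding. If $\bar\lambda+\bar\mu$ is a unit, its inverse is the
\emph{parallel sum} $\lambda\psum\mu$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:diamond}
(\lambda\psum\mu)\,\bar\lambda\,(\lambda+\mu)=\mu,
\qquad
(\lambda\psum\mu)\,\bar\mu\,(\lambda+\mu)=\lambda.
\end{equation}

Roots need not exist in $G$, so we work with products rather than geometric
means. A $G$-valued statistic is regarded as \emph{homomesic} when its product
over $n$ consecutive iterates has an image in $G/[G,G]$ that is independent of
the starting array. The order of the factors is then irrelevant.

\subsection{Posets and toggling}

Let $P$ be a finite poset, let $\hat P=P\cup\{\hat0,\hat1\}$ be $P$ with a new
minimum and maximum, and write $u\lessdot v$ when $v$ covers $u$ in $\hat P$.
An array is a map $f:P\to G$, extended by $f(\hat0)=\alpha$ and
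$f(\hat1)=\omega$. The following definition is that of \cite{JR20,GR23}, except
that we require all labels to be units.

\begin{defi}\label{def:toggle}
For $v\in P$, the \emph{toggle} $\phi_v$ changes only the label at $v$, and
\[
(\phi_vf)(v)=L\ \overline{f(v)}\ R,\qquad
L=\sum_{u\lessdot v}f(u),\qquad
R=\Bigl(\sum_{u\gtrdot v}\overline{f(u)}\Bigr)^{-1}.
\]
It is defined when both sums are units.
\end{defi}

Toggles are no longer involutions, but over a skew semifield they are
bijections, since $f(v)=R\,\overline{(\phi_vf)(v)}\,L$. Two toggles commute
unless one of the two elements covers the other. \emph{Rowmotion} $\rho$
toggles every element once, from top to bottom along a linear extension. On
$[a]\times[b]$, let $\Phi_\ell$ be the product of the toggles in $S_\ell$;
\emph{promotion} is $\pi=\Phi_{n-1}\circ\cdots\circ\Phi_1$.

Replacing every label $u$ on $\hat P$ by $sut$, for fixed $s,t\in G$, commutes
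with each toggle and does not affect whether it is defined. Since $\Theta$
fixes $\alpha$ and $\omega$, it follows that $\Theta$ commutes with $\rho$ and
$\pi$. Note also that $\Theta(u)\equiv u$.

As an example, take $P=[2]\times[2]$ and $\alpha=\omega=1$, with labels
$w,x,y,z$ at $(1,1),(2,1),(1,2),(2,2)$. The labels of $\pi f$, in the order in
which they are computed, are
\[
x'=w\bar xz,\qquad w'=\bar w(x'\psum y),\qquad z'=(x'+y)\bar z,\qquad
y'=w'\bar yz'=\bar x,
\]
where the last equality uses \eqref{eq:diamond}. Continuing, one finds that the
label at $(2,1)$ takes the values
\begin{equation}\label{eq:example}
x,\qquad w\bar xz,\qquad \bar wy\bar z,\qquad \bar y .
\end{equation}
Their product lies in $[G,G]$, but in general it is not $1$.

\section{File-toggling and promotion}\label{sec:files}

In this section $P=[a]\times[b]$ and $\K$ is any semiring. Put
$S_0=S_n=\varnothing$. For $1\le\ell\le n$ the set $S_{\ell-1}\cup S_\ell$ is a
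saturated chain whose elements alternate between the two files. Its bottom
element lies in $S_\ell$ if and only if $\ell\le a$, and its top element lies
in $S_\ell$ if and only if $\ell\le b$. Adjoin $\hat0$ to this chain if
$\ell>a$, and adjoin $\hat1$ if $\ell>b$. The result has an odd number of
elements; let $e_1,\dots,e_{2r+1}$ be their labels from bottom to top, and set
\[
q_\ell(f)=e_1\bar e_2e_3\cdots\bar e_{2r}e_{2r+1},
\qquad
q^*_\ell(f)=e_{2r+1}\bar e_{2r}\cdots e_3\bar e_2e_1 .
\]
In both words the labels of $S_\ell$ occur with exponent $1$ and those of
$S_{\ell-1}$ with exponent $-1$. We call $(q_1,\dots,q_n)$ the \emph{quotient
sequence}; for $[2]\times[2]$ with $\alpha=\omega=1$ it is \eqref{eq:example}.
At the two ends we have
\begin{equation}\label{eq:ends}
q_1(f)=q_1^*(f)=f(a,1),\qquad
q_n(f)=\alpha\,\overline{f(1,b)}\,\omega=\Theta(q_n^*(f)).
\end{equation}

With commuting labels, toggling a file exchanges two entries of the quotient
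sequence \cite{EP21}. In general, one half of this exchange holds for $q$ and
the other half for $q^*$.

\begin{lemma}\label{lem:swap}
If $1\le\ell\le n-1$ and $\Phi_\ell f$ is defined, then
\[
q_\ell(\Phi_\ell f)=q_{\ell+1}(f),\qquad
q^*_{\ell+1}(\Phi_\ell f)=q^*_\ell(f).
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be the labels in $S_\ell$ from bottom to top. Between the
$r$th and $(r+1)$st elements of $S_\ell$ lie one element of $S_{\ell-1}$ and
one of $S_{\ell+1}$; call their labels $\lambda_r$ and $\mu_r$. The bottom
element of $S_\ell$ has a single lower cover in $\hat P$, with label $s$, and
the top element has a single upper cover, with label $t$. The new labels are
$v_r'=L_r\bar v_rR_r$, where
\[
L_1=s,\qquad L_{r+1}=\lambda_r+\mu_r,\qquad
R_r=\lambda_r\psum\mu_r\quad(1\le r<m),\qquad R_m=t.
\]
By \eqref{eq:diamond} we have $R_r\bar\lambda_rL_{r+1}=\mu_r$ and
$R_r\bar\mu_rL_{r+1}=\lambda_r$. Hence
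\begin{align}
v_1'\bar\lambda_1v_2'\cdots\bar\lambda_{m-1}v_m'
 &=s\,(\bar v_1\mu_1\bar v_2\cdots\mu_{m-1}\bar v_m)\,t,\label{eq:zig1}\\
v_1'\bar\mu_1v_2'\cdots\bar\mu_{m-1}v_m'
 &=s\,(\bar v_1\lambda_1\bar v_2\cdots\lambda_{m-1}\bar v_m)\,t.\label{eq:zig2}
\end{align}
The element labeled $s$ lies in $S_{\ell+1}$, is $\hat0$, or lies in
$S_{\ell-1}$, according as $\ell<a$, $\ell=a$, or $\ell>a$. The same holds for
$t$, with $\hat1$ and $b$ in place of $\hat0$ and $a$. Put $A=A^*=1$ if
$\ell\le a$, and $A=\alpha\bar s$, $A^*=\bar s\alpha$ otherwise. Put $B=B^*=1$
if $\ell\le b$, and $B=\bar t\omega$, $B^*=\omega\bar t$ otherwise. Then in
every case
\begin{align*}
q_\ell(f)&=A\,(v_1\bar\lambda_1\cdots v_m)\,B,&
q_{\ell+1}(f)&=As\,(\bar v_1\mu_1\cdots\bar v_m)\,tB,\\
q^*_\ell(f)&=B^*(v_m\bar\lambda_{m-1}\cdots v_1)A^*,&
q^*_{\ell+1}(f)&=B^*t\,(\bar v_m\mu_{m-1}\cdots\bar v_1)\,sA^*.
\end{align*}
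Only the $v_r$ are changed by $\Phi_\ell$. The first claim is therefore
\eqref{eq:zig1}, and the second follows by inverting both sides of
\eqref{eq:zig2}.
\end{proof}

\begin{coro}\label{cor:shift}
If $\pi f$ is defined, its quotient sequence is
$(q_2(f),\dots,q_n(f),\Theta(q_1(f)))$.
\end{coro}

\begin{proof}
Let $f_0=f$ and $f_\ell=\Phi_\ell f_{\ell-1}$, so that $f_{n-1}=\pi f$. Since
$q_\ell$ depends only on the files $\ell-1$ and $\ell$, for $\ell<n$ we have
\[
q_\ell(\pi f)=q_\ell(f_\ell)=q_{\ell+1}(f_{\ell-1})=q_{\ell+1}(f).
\]
Also $q_n^*(f_{n-1})=q_{n-1}^*(f_{n-2})=\dots=q_1^*(f_0)$. Now apply
\eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Write $m_+=\max(m,0)$ and $|f|_n=1$. Modulo commutators the quotient sequence
telescopes:
\begin{equation}\label{eq:tele}
q_1(f)\cdots q_\ell(f)\equiv
\alpha^{(\ell-a)_+}\,\omega^{(\ell-b)_+}\,|f|_\ell\qquad(1\le\ell\le n).
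\end{equation}
In particular $q_1(f)\cdots q_n(f)\equiv\alpha^b\omega^a$. By
Corollary~\ref{cor:shift}, it follows that
$\prod_{k=0}^{n-1}q_m(\pi^kf)\equiv\alpha^b\omega^a$ for each $m$. Multiplying
\eqref{eq:tele} over $f,\pi f,\dots,\pi^{n-1}f$ gives
\[
\prod_{k=0}^{n-1}|\pi^kf|_\ell\equiv
\alpha^{\,b\ell-n(\ell-a)_+}\ \omega^{\,a\ell-n(\ell-b)_+},
\]
and these exponents are the two minima in the theorem.
\end{proof}

\section{Truncation}\label{sec:trunc}

In this section $\K$ is a skew semifield. Suppose $a\ge2$, let $f$ be an array
on $P=[a]\times[b]$, and let $f'$ be its restriction to $P'=[a-1]\times[b]$,
with the same $\alpha$ and $\omega$. For $k\ge0$ write
\[
x_k=\rho^kf,\qquad y_k=\rho^kf',
\]
where the second rowmotion is that of $P'$.

\begin{prop}\label{prop:trunc}
If $(i,j)\in P'$ and $j\le k\le i+j-1$, then $x_{k+1}(i+1,j)=y_k(i,j)$.
\end{prop}

The essential case is $k=j$. We will show that for $1\le k\le j$ the label
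$x_{k+1}(i+1,j)$ is $y_k(i,j)$ plus a remainder, and that the remainder
vanishes at $k=j$. As we cannot subtract, the remainder has to be constructed
by a recursion of its own.

Some conventions will take care of the boundary. Extend $x_k$ and $y_k$ from
$P$ and $P'$ to $\Z^2$ by zero. Let $X_k(v)=\overline{x_k(v)}$ for $v\in P$ and
$Y_k(v)=\overline{y_k(v)}$ for $v\in P'$, put
\[
X_k(a+1,b)=Y_k(a,b)=\bar\omega,
\]
and let $X_k$ and $Y_k$ vanish at all other points. For a function $F$ on
$\Z^2$, write
\[
F^-(i,j)=F(i-1,j)+F(i,j-1),\qquad F^+(i,j)=F(i+1,j)+F(i,j+1).
\]
For $v\in P\setminus\{(1,1)\}$, the toggle at $v$ can be written in either of
the forms
\begin{align}
X_{k+1}(v)\,x_k^-(v)&=X_{k+1}^+(v)\,x_k(v),\label{eq:R1}\\
x_{k+1}(v)\,X_{k+1}^+(v)&=x_k^-(v)\,X_k(v).\label{eq:R2}
\end{align}
At $v=(1,1)$ these hold with $\alpha$ in place of $x_k^-(v)$. The same
equations hold for $y$ and $Y$ on $P'$. Finally, put $u_1=0$, and put
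$u_k=y_{k-1}$ for $k\ge2$.

\begin{lemma}\label{lem:remainder}
For $1\le k\le b+1$ there is a function $w_k:\Z^2\to\K$, vanishing outside
$\{(i,j)\in P: j\ge k\}$, with the following two properties.
\begin{enumerate}
\item[$(A_k)$] If $(i,j)\in P$ and $j\ge k$, or if $2\le i\le a$ and $j=k-1$,
then
\[
x_k(i,j)=u_k(i-1,j)+w_k(i,j).
\]
\item[$(B_k)$] If $v=(i,j)\in P'$ and $j\ge k$, then
\[
Y_k(v)\,w_k(v)\,X_k^+(v)=Y_k^+(v)\,w_k(i+1,j)\,X_k(i+1,j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $w_1=x_1$. Then $(A_1)$ is trivial, and $(B_1)$ says that
$x_1(v)X_1^+(v)=y_1(v)Y_1^+(v)$ on $P'$. This follows from \eqref{eq:R2},
because $f$ and $f'$ agree at $v$ and below it.

Now let $1\le k\le b$ and suppose $w_k$ has been constructed. We drop the
subscript $k$ from $x,X,y,Y,u,w$, and we write $Z=X_{k+1}$. For
$2\le i\le a+1$ and $k\le j\le b$, define
\[
z(i,j)=Y(i-1,j-1)\,w(i-1,j-1)\,X(i-1,j).
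\]
Note that $z(i,k)=0$. We will prove that, for $k\le j\le b$,
\begin{gather}
Y(i-1,j)=Z(i,j)+z(i,j)\qquad(2\le i\le a+1),\tag{$D_{i,j}$}\\
\begin{split}
Y(i-1,j)\bigl(x(i-1,j)&+u(i-1,j-1)\bigr)\\
&=\bigl(Y(i,j)+Z(i,j+1)\bigr)x(i,j)\qquad(2\le i\le a).
\end{split}\tag{$E_{i,j}$}
\end{gather}

\emph{Step 1: two consequences of the hypothesis.}
If $v=(i,j)\in P'$ and $j\ge k$, then $Y(v)u^-(v)=Y^+(v)u(v)$. This is trivial
for $k=1$; for $k\ge2$ we have $v\ne(1,1)$, and it is \eqref{eq:R1} for $y$.
Combining it with $(A_k)$ gives
\begin{equation}\label{eq:C}
Y(v)\bigl(x(v)+u(i,j-1)\bigr)=Y^+(v)\,u(v)+Y(v)\,w(v).
\end{equation}

Next let $v=(i,j)\in P$ with $i\ge2$ and $j\ge k$. For the rest of the proof we
use the abbreviations
\[
p=(i,j-1),\qquad r=(i-1,j),\qquad d=(i-1,j-1),\qquad s=x(p)+x(r).
\]
Thus $X^+(d)=X(p)+X(r)$ and $Y^+(d)=Y(p)+Y(r)$, and $s$ is a unit. We claim
that
\begin{equation}\label{eq:z}
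z(v)\,s=Y^+(d)\,w(p).
\end{equation}
If $j=k$, both sides vanish. If $j>k$, then $X(r)s=X^+(d)x(p)$ by
\eqref{eq:basic}, so $z(v)s=Y(d)w(d)X^+(d)x(p)$, and the claim follows from
$(B_k)$ at $d$.

\emph{Step 2: the upper boundary.}
We have $z(a+1,j)=0$ because $Y(a,j-1)=0$, and $Y(a,j)=Z(a+1,j)$ by our
conventions. This proves $(D_{a+1,j})$. For $2\le i\le a$, property $(B_k)$ at
$(i-1,b)$ reduces to $Y(i-1,b)w(i-1,b)=Y(i,b)w(i,b)$. By \eqref{eq:C} and
$(A_k)$, the left side of $(E_{i,b})$ is therefore
\[
Y(i,b)\bigl(u(i-1,b)+w(i,b)\bigr)=Y(i,b)\,x(i,b).
\]
Since $Z(i,b+1)=0$, this proves $(E_{i,b})$.

\emph{Step 3: descending induction on $i+j$.}
Let $v=(i,j)$ with $2\le i\le a$ and $k\le j\le b$, and assume $(D_{i+1,j})$
and $(E_{i,j})$. We deduce $(D_{i,j})$ and, if $j>k$, also $(E_{i,j-1})$.
Together with Step 2 this proves all the identities $(D)$ and $(E)$.

Multiplying $(D_{i+1,j})$ on the right by $x(v)$ gives
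$Y(v)x(v)=Z(i+1,j)x(v)+Y(p)w(p)$. Substitute this into $(E_{i,j})$ and use
$Z^+(v)x(v)=Z(v)s$, which is \eqref{eq:R1}. The result is
\begin{equation}\label{eq:star}
Y(r)\bigl(x(r)+u(d)\bigr)=Y(p)\,w(p)+Z(v)\,s .
\end{equation}
By $(A_k)$ at $p$ we have
\begin{equation}\label{eq:split}
x(p)=u(d)+w(p),\qquad\text{so}\qquad s=\bigl(x(r)+u(d)\bigr)+w(p).
\end{equation}
From \eqref{eq:split}, \eqref{eq:star} and \eqref{eq:z} we obtain
\[
Y(r)\,s=Z(v)\,s+\bigl(Y(p)+Y(r)\bigr)w(p)=\bigl(Z(v)+z(v)\bigr)s .
\]
Since $s$ is a unit, $(D_{i,j})$ follows.

Suppose $j>k$. By \eqref{eq:C} at $d$, the identity $(E_{i,j-1})$ reads
\[
Y^+(d)\,u(d)+Y(d)\,w(d)=\bigl(Y(p)+Z(v)\bigr)x(p).
\]
Multiply both sides on the right by the unit
$X(p)s=1+X(p)x(r)=X^+(d)x(r)$. By $(B_k)$ at $d$ and \eqref{eq:split}, the left
side becomes
\[
Y^+(d)\Bigl(u(d)+u(d)X(p)x(r)+w(p)X(p)x(r)\Bigr)
=Y^+(d)\bigl(u(d)+x(r)\bigr).
\]
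By \eqref{eq:split} and \eqref{eq:star}, the right side becomes
\[
Y(p)\bigl(x(r)+u(d)\bigr)+Y(p)w(p)+Z(v)s
=\bigl(Y(p)+Y(r)\bigr)\bigl(x(r)+u(d)\bigr).
\]
These agree, so $(E_{i,j-1})$ holds.

\emph{Step 4: the next remainder.}
For $(i,j)\in P$ with $j\ge k+1$, define
\[
w_{k+1}(i,j)=
\begin{cases}
x_{k+1}(1,j)&\text{if }i=1,\\
y(i-1,j)\,z(i,j)\,x_{k+1}(i,j)&\text{if }i\ge2,
\end{cases}
\]
and let $w_{k+1}$ vanish elsewhere. The second formula is then also valid for
$j=k$, since $z(i,k)=0$. For $2\le i\le a$, multiplying $(D_{i,j})$ by
$y(i-1,j)$ on the left and by $x_{k+1}(i,j)$ on the right gives $(A_{k+1})$.
For $i=1$ it holds by definition.

To prove $(B_{k+1})$, let $v=(i,j)\in P'$ with $j\ge k+1$, and define $p,r,d,s$
as before, now allowing $i=1$. We have
\[
w_{k+1}(i+1,j)\,Z(i+1,j)=y(v)\,z(i+1,j)=y(v)\,Y(p)\,w(p)\,X(v).
\]
By \eqref{eq:R1} for $y$, the right side of $(B_{k+1})$ is therefore
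$Y_{k+1}(v)\,y^-(v)\,Y(p)w(p)X(v)$. So it suffices to show that
\begin{equation}\label{eq:last}
w_{k+1}(v)\,Z^+(v)=\bigl(y(p)+y(r)\bigr)Y(p)\,w(p)\,X(v).
\end{equation}
By \eqref{eq:R2} we have $x_{k+1}(v)Z^+(v)=sX(v)$. If $i\ge2$, the left side of
\eqref{eq:last} is thus $y(r)z(v)sX(v)$. By \eqref{eq:z} this equals
$y(r)\bigl(Y(p)+Y(r)\bigr)w(p)X(v)$, and \eqref{eq:basic} gives
\eqref{eq:last}. If $i=1$, then $x(r)=y(r)=0$, and $s=x(p)=w(p)$ by $(A_k)$.
Both sides of \eqref{eq:last} are then $w(p)X(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
The case $k=j$ is $(A_{k+1})$ at the point $(i+1,k)$, where $w_{k+1}$ vanishes.
For $k>j$ we use induction on $k-j$ and, for fixed $k-j$, induction on $j-i$.

Since $j<k\le i+j-1$, we have $i\ge2$. Translation by $(1,0)$, with
$\hat1\mapsto\hat1$, therefore matches the lower and upper covers of $(i,j)$ in
$\hat P'$ with those of $(i+1,j)$ in $\hat P$. The label $y_k(i,j)$ is computed
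from $\omega$ and from those of
\[
y_{k-1}(i,j),\quad y_{k-1}(i-1,j),\quad y_k(i,j+1),\qquad
y_{k-1}(i,j-1),\quad y_k(i+1,j)
\]
whose positions lie in $P'$. All of these satisfy the inequalities in the
proposition. The first three have a smaller value of $k-j$. The last two have
the same value of $k-j$ and a smaller value of $j-i$. Hence $x_{k+1}(i+1,j)$ is
computed by the same formula from the same inputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period} for rowmotion]
We prove \eqref{eq:recip} by induction on $i+j$, for all $a$ and $b$ at once.

The case $(i,j)=(1,1)$ is in \cite{GR23}; here is a subtraction-free argument.
Give $(i,j)$ rank $i+j-1$, and give $\hat0$ and $\hat1$ ranks $0$ and $n$. For
$1\le m\le n$, let $\Sigma_m$ be the sum of $\overline{(\rho f)(v)}\,f(u)$ over
all covers $u\lessdot v$ in $\hat P$ with $v$ of rank $m$. Summing
\eqref{eq:R1} with $k=0$ over the elements of rank $m<n$ gives
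$\Sigma_m=\Sigma_{m+1}$. Thus
\[
\overline{(\rho f)(1,1)}\,\alpha=\Sigma_1=\Sigma_n=\bar\omega\,f(a,b),
\]
which is \eqref{eq:recip} at $(1,1)$.

Otherwise, transposing the rectangle if necessary, we may assume $i\ge2$.
Proposition~\ref{prop:trunc} and the induction hypothesis for $P'$ give
\[
x_{i+j-1}(i,j)=y_{i+j-2}(i-1,j)=\alpha\ \overline{f(a+1-i,\,b+1-j)}\ \omega .
\]
This proves \eqref{eq:recip}.

Now let $v=(i,j)$ have rank $m$, so that $v'=(a+1-i,b+1-j)$ has rank $n-m$.
Applying \eqref{eq:recip} first to $\rho^{n-m}f$ and then to $f$, we get
\[
(\rho^nf)(v)=\alpha\,\overline{(\rho^{n-m}f)(v')}\,\omega
=\alpha\bar\omega\,f(v)\,\bar\alpha\omega. \qedhere
\]
\end{proof}

The only elements inverted in this section are labels and the sums that occur
in the toggles producing them. So \eqref{eq:recip} holds over an arbitrary
semiring, provided that $\rho^{a'+b'-1}$ is defined on the restriction of $f$
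to $[a']\times[b']$ for all $a'\le a$ and $b'\le b$. The full conjecture of
Grinberg and Roby makes no assumption about these restrictions, and we do not
know how to remove ours.

\section{Recombination}\label{sec:recombine}

The next lemma is the recombination principle of \cite{EP21}, in a form that
also applies to the posets of Section~\ref{sec:other}. Let $P$ be any finite
poset, and let $\gamma$ toggle each element of $P$ once, in some fixed order.
Call $\sigma:P\to\Z$ a \emph{delay function} for $\gamma$ if, for every cover
$u\lessdot v$ in $P$,
\[
\sigma(v)-\sigma(u)=
\begin{cases}
1&\text{if $u$ is toggled before $v$,}\\
0&\text{otherwise.}
\end{cases}
\]
For promotion on $[a]\times[b]$ we may take $\sigma(i,j)=j-1$.

\begin{lemma}\label{lem:recombine}
Let $\sigma$ be a delay function for $\gamma$, let $(x_k)_{k\in\Z}$ be arrays
over a semiring, and put $g_k(v)=x_{k+\sigma(v)}(v)$. Then
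$x_{k+1}=\rho x_k$ for all $k$ if and only if $g_{k+1}=\gamma g_k$ for all $k$.
\end{lemma}

\begin{proof}
The equation $g_{k+1}=\gamma g_k$ says that each $g_{k+1}(v)$ is obtained from
$g_k(v)$ by Definition~\ref{def:toggle}, where a neighbor $u$ of $v$ carries
the label $g_{k+1}(u)$ if it is toggled before $v$ and $g_k(u)$ otherwise. Put
$t=k+\sigma(v)$. By the definition of $\sigma$, in either case a lower cover
$u$ carries $x_t(u)$ and an upper cover $u$ carries $x_{t+1}(u)$. These are the
labels from which rowmotion computes $x_{t+1}(v)$ out of $x_t(v)$. So the two
systems of equations are the same, including the sums that are required to be
units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period} for promotion]
Toggles are bijections over a skew semifield, so $g_k=\pi^kf$ is defined for
all $k\in\Z$. By Lemma~\ref{lem:recombine}, the arrays
$x_k(v)=g_{k-\sigma(v)}(v)$ form a rowmotion orbit. Hence $x_{k+n}=\Theta x_k$
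for all $k$, and so $g_n=\Theta g_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We have $\rho^nf=\Theta f$. For skew semifields this is
Theorem~\ref{thm:period}. For rings it is the periodicity theorem of
\cite{GR23}, which asserts exactly this equation whenever $\rho^nf$ is defined.
Since $\Theta$ commutes with the toggles, $f$ lies on a two-sided rowmotion
orbit $(x_k)_{k\in\Z}$ with $x_0=f$ and $x_{k+n}=\Theta x_k$. In particular
$x_{k+n}(v)\equiv x_k(v)$, so that
\begin{equation}\label{eq:same}
\prod_{k=0}^{n-1}x_k(v)\equiv\prod_{k=0}^{n-1}x_{k+\sigma(v)}(v)
=\prod_{k=0}^{n-1}(\pi^kg_0)(v),
\end{equation}
with $g_0$ as in Lemma~\ref{lem:recombine}. Multiply over $v\in S_\ell$ and
apply part (a) to $g_0$.
\end{proof}

\section{Commutators}\label{sec:comm}

In this section $\K$ is a skew semifield and $\alpha=\omega=1$.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
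Since $\sigma(a,1)=0$, Lemma~\ref{lem:recombine} shows that the same sequences
of labels occur at $(a,1)$ under $\rho$ as under $\pi$. So we may take $T=\pi$.
By Corollary~\ref{cor:shift},
\[
(\pi^{k-1}f)(a,1)=q_k(f)\qquad(1\le k\le n).
\]

Regard $q_1,\dots,q_n$ as words whose letters are the elements of $P$. Each
letter occurs exactly twice, once with each exponent. Take $n$ polygons with
these boundary words and glue the sides that carry the same letter. The result
is a closed oriented surface $\mathcal S$ with $n$ faces and $ab$ edges. It is
connected, since $q_\ell$ and $q_{\ell+1}$ share a letter.

We count its vertices. A letter with exponent $1$ is read from the tail of its
edge to the head. Every covering pair of $P$ occurs as two consecutive letters
in one word. The pair $(i,j)\lessdot(i+1,j)$ occurs with exponents $1,-1$, so it
identifies the heads of the two edges. The pair $(i,j)\lessdot(i,j+1)$ occurs
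with exponents $-1,1$, so it identifies their tails. After these
identifications there are $n$ points, which we number so that the edge $(i,j)$
runs from the point $n+1-i$ to the point $j$.

It remains to identify the end of each word with its beginning. The last letter
of $q_\ell$ is $(a,\ell)$ if $\ell\le b$, and is $(n+1-\ell,b)^{-1}$ otherwise.
So $q_\ell$ ends at the point $\ell$. The first letter is $(a+1-\ell,1)$ if
$\ell\le a$, and is $(1,\ell-a)^{-1}$ otherwise. So $q_\ell$ begins at the
point $\ell+b$, taken modulo $n$. The vertices of $\mathcal S$ are thus the
orbits of $\ell\mapsto\ell+b$ on $\Z/n\Z$, and there are $\gcd(a,b)$ of them.
The Euler characteristic is $\gcd(a,b)-ab+n=2-2g$, so $\mathcal S$ has genus
$g$.

Remove an open disc from each face. The remaining surface deformation retracts
onto the graph $\Gamma$ formed by the edges. Hence $\pi_1(\Gamma)$ has the
presentation
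\[
\Bigl\langle A_1,B_1,\dots,A_g,B_g,C_1,\dots,C_n\ \Bigm|\
C_1\cdots C_n=[A_1,B_1]\cdots[A_g,B_g]\Bigr\rangle,
\]
where $C_k$ is freely homotopic to the closed path spelled by $q_k$. An array
$f$ labels the edges of $\Gamma$ by elements of $G$. It therefore defines a
homomorphism $\pi_1(\Gamma)\to G$, which sends $C_k$ to a conjugate of
$q_k(f)$. Every homomorphism arises in this way, as one sees by giving the
edges of a spanning tree the label $1$. So (i) holds if and only if some
homomorphism sends each $C_k$ to a conjugate of $c_k$. By the presentation,
this is (ii).
\end{proof}

We have $g=0$ if $\min(a,b)=1$ or $a=b=2$. In all other cases $g\ge1$, since
$2g\ge(a-1)(b-2)$ when $a\le b$.

\begin{coro}\label{cor:sharp}
Suppose $g\ge1$, and let $N$ be a normal subgroup of $G$. Suppose that for
every array $f$, some product of conjugates of the $n$ labels $(T^kf)(a,1)$,
$0\le k<n$, each used once and in any order, lies in $N$. Then
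$N\supseteq[G,G]$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:genus} with $c_1$ an arbitrary commutator and
$c_2=\dots=c_n=1$.
\end{proof}

Thus $G/[G,G]$ is the largest quotient of $G$ in which
Theorem~\ref{thm:main} holds. The number $g$ cannot be lowered either. A free
group admits a two-sided invariant total order, and so is the group of units of
a skew semifield. In the free group on $A_1,B_1,\dots,A_g,B_g$, the element
$[A_1,B_1]\cdots[A_g,B_g]$ is not a product of fewer than $g$ commutators
\cite{Cul81}, and we may take it as $c_1$, with $c_2=\dots=c_n=1$.

\section{Other homomesies}\label{sec:other}

The homomesy of \cite{EP21} for opposite elements also survives. Let $\K$ be a
skew semifield, and let $v=(i,j)$ and $v'=(a+1-i,b+1-j)$. By \eqref{eq:recip}
we have $(\rho^{k+i+j-1}f)(v)\,(\rho^kf)(v')\equiv\alpha\omega$ for all $k$.
Periodicity then gives
\[
\prod_{k=0}^{n-1}(\rho^kf)(v)\,(\rho^kf)(v')\equiv(\alpha\omega)^n,
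\]
and by \eqref{eq:same} the same holds for $\pi$.

We turn to minuscule posets. These are the rectangles, the shifted staircases,
the double-tailed diamonds, and two posets of types $E_6$ and $E_7$. Each is
graded, has a least and a greatest element, and is colored by the nodes of a
simply laced Dynkin diagram. The color classes are called files. We use the
following standard properties \cite{Pro84,Ste01}, in which a \emph{neighbor} of
the file $i$ is an element whose color is adjacent to $i$.
\begin{enumerate}
\item[(M1)] Each file is a nonempty chain and is comparable to all its
neighbors. If $u\lessdot v$ in $P$, then $u$ and $v$ have adjacent colors.
\item[(M2)] Exactly two neighbors of a file lie between any two consecutive
elements of that file.
\item[(M3)] Exactly one neighbor of a file lies below its bottom element,
unless that element is the minimum of $P$. The dual statement also holds.
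\end{enumerate}
Let $C$ be the Cartan matrix and $h$ the Coxeter number, and let $i_0$ and
$i_1$ be the colors of the minimum and maximum of $P$. Write $|f|_i$ for the
product of the labels of color $i$. Following Okada \cite{Oka21}, a
\emph{Coxeter-motion} toggles each file once, in any fixed order of the files.

\begin{theo}\label{thm:minuscule}
Let $P$ be a minuscule poset, $i$ a color, and $f$ an array over a semiring
$\K$.
\begin{enumerate}
\item[(a)] If $\gamma$ is a Coxeter-motion and $\gamma^{h-1}f$ is defined, then
\[
\prod_{k=0}^{h-1}|\gamma^kf|_i\equiv
\alpha^{\,h(C^{-1})_{i,i_0}}\ \omega^{\,h(C^{-1})_{i,i_1}}.
\]
\item[(b)] If $\K$ is a skew semifield and $P$ is not of type $E_6$ or $E_7$,
the same holds with $\rho$ in place of $\gamma$.
\end{enumerate}
\end{theo}

For $\K=\R_{\ge0}$ these statements are due to Okada
\cite[Theorems 1.2 and 1.3]{Oka21}. The proof of (a) follows his local analysis
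of a file, with \eqref{eq:diamond} replacing the commutative identity.

\begin{proof}
(a) Let $v<v'$ be consecutive in the file $i$, and let $u,u'$ be the two
neighbors between them. By (M1), every upper cover of $v$ and every lower cover
of $v'$ is one of $u,u'$. If $u$ and $u'$ are incomparable, then both cover $v$
and both are covered by $v'$. If $u<u'$, then $u$ is the only upper cover of
$v$, and $u'$ is the only lower cover of $v'$. Let $R$ be the right factor in
the toggle at $v$ and $L$ the left factor in the toggle at $v'$. In both cases
$RL\equiv f(u)f(u')$, using \eqref{eq:diamond} in the first.

By (M3), the left factor at the bottom of the file is the label of the
remaining neighbor below it, or $\alpha$ if $i=i_0$. The top of the file is
similar. Write $M=G/[G,G]$ additively and let $p_j\in M$ be the class of
$|f|_j$. We have shown that toggling the file $i$ acts by
\[
p_i\longmapsto -p_i+\sum_{j\text{ adjacent to }i}p_j+\beta_i
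=p_i-(Cp)_i+\beta_i,
\]
where $\beta_i=\delta_{i,i_0}\alpha+\delta_{i,i_1}\omega$.

The linear part of this map is the $i$th simple reflection, in the basis of
simple roots. So the linear part of $\gamma$ is a Coxeter element $c$. Since
$c^h=1$ and $1$ is not an eigenvalue of $c$, we have $1+c+\dots+c^{h-1}=0$.
Therefore the sum of the vectors $p$ over $h$ consecutive steps is $N\beta$,
where the integer matrix $N$ does not depend on $M$, $p$ or $\beta$. To find
$N$, apply the same affine maps over $\Q$ to their common fixed point
$C^{-1}\beta$, for arbitrary $\beta$. This gives $N=hC^{-1}$.

(b) Fix a Coxeter-motion $\gamma$. The Dynkin diagram is a tree, so there is an
integer function $\eta$ on the colors with $\eta(j)=\eta(i)+1$ whenever $i,j$
are adjacent and $i$ is toggled before $j$. Then
\[
\sigma(v)=\bigl\lfloor\tfrac12\bigl(\operatorname{rank}(v)
+\eta(\operatorname{color}(v))\bigr)\bigr\rfloor
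\]
is a delay function for $\gamma$. By the argument of \eqref{eq:same}, it is
enough to show that $(\rho^hf)(v)\equiv f(v)$ for all $f$ and $v$. For
rectangles this follows from Theorem~\ref{thm:period}.

For the shifted staircase $\{(i,j):1\le j\le i\le m\}$ with $m\ge2$, we have
$h=2m$, and we use the doubling device of \cite{GR15}. The element $2=1+1$ is a
central unit. Extend $f$ symmetrically to $[m]\times[m]$, with boundary labels
$2\alpha$ and $\omega/2$. At a diagonal element this doubles $L$ and halves
$R$, and elsewhere it changes neither. So the extension commutes with
rowmotion, and Theorem~\ref{thm:period} gives $\rho^{2m}f=\Theta f$.

A double-tailed diamond is a chain in which one interior element has been
replaced by two incomparable elements. Let $\xi,\zeta$ be their labels and put
$s=\xi+\zeta$, so that $\xi\psum\zeta\equiv\xi\zeta\bar s$. When these two
elements are toggled, with common factors $L$ and $R$, the sum $s$ becomes
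\[
L(\bar\xi+\bar\zeta)R\equiv LR\,s\,\bar\xi\,\bar\zeta .
\]
Hence rowmotion transforms the classes in $G/[G,G]$ of the labels, of $s$, and
of $\alpha$ and $\omega$ by a monomial map that does not depend on $\K$. For
$\K=\R_{\ge0}$, rowmotion has order $h$ by \cite[Theorem 1.2(a)]{Oka21}, and
these quantities are multiplicatively independent functions. So the $h$th power
of the monomial map is the identity.
\end{proof}

For $E_6$ and $E_7$, part (b) would follow in the same way from noncommutative
periodicity modulo commutators. We have not been able to prove this.

\end{document}
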